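\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Two-term asymptotics of discrete Riesz $d$-polarization on $d$-dimensional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine the second term (as $N\to\infty$) of the $N$-point Riesz $d$-polarization constant of a $d$-regular rectifiable set $A\subset\R^m$ that satisfies an integral Dini condition. This term has order $N$. Its coefficient is formed from the regularized $d$-energy of $A$ and a constant depending only on $d$. We also find the correction of order $1/\ln N$ to the uniform distribution of optimal configurations. On these sets, both assertions of a theorem of S.V.~Borodachov and N.~Bosuwan are thereby carried to the next order.

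For compact $C^1$-manifolds, for finite unions of Lipschitz graphs, and for $d$-regular subsets of $\R^d$, the Dini condition is necessary as well as sufficient.

\section{Introduction}\label{s1}

For an infinite compact set $A\subset\R^m$, a number $s>0$, and a configuration $\omega_N=\{x_1,\dots,x_N\}\subset A$, in which repetitions are allowed, put
$$
M^s(\omega_N;A):=\min_{y\in A}\sum_{i=1}^N\frac1{|y-x_i|^s},\qquad
M^s_N(A):=\max_{\omega_N\subset A}M^s(\omega_N;A).
$$
The number $M_N^s(A)$ is the \emph{$N$-point Riesz $s$-polarization} (or \emph{Chebyshev}) \emph{constant} of $A$. This paper deals with the critical case, where $s$ equals the dimension $d$ of $A$. We write $\HH_d$ for Hausdorff measure, normalized to agree with Lebesgue measure on $\R^d$, and $\beta_d$ for the volume of the unit ball of $\R^d$.

T.~Erd\'elyi and E.B.~Saff \cite{ES} obtained the relation
\begin{equation}\label{first}
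M^d_N(A)=\frac{\beta_d}{\HH_d(A)}\,N\ln N+o(N\ln N)
\end{equation}
for balls and spheres and conjectured it for compact subsets of $d$-dimensional $C^1$-manifolds. S.V.~Borodachov and N.~Bosuwan \cite{BB} proved the conjecture, also for finite unions of such sets with null intersections. They showed in addition that asymptotically optimal configurations become uniformly distributed with respect to $\HH_d|_A$. Weighted kernels and further sets were treated for $s\ge d$ by S.V.~Borodachov, D.P.~Hardin, A.~Reznikov, and E.B.~Saff \cite{BHRS}. Unconstrained configurations and, for $s>d$, sets of low smoothness were studied in \cite{HPS} and \cite{ARVW}. The asymptotic formulas in these papers give the dominant term.

Less is known about the second term. On the circle it can be computed, because equally spaced points are optimal by a theorem of D.P.~Hardin, A.P.~Kendall, and E.B.~Saff \cite{HKS}. On the sphere $\mathbb S^d$ with $0<s<d$, its order of magnitude was found by D.~Bilyk, M.~Mastrianni, R.W.~Matzke, and S.~Steinerberger \cite{BMMS}. For $s=d$ we know of no earlier determination of the second term on a set other than the circle.

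There is a parallel question for the minimal Riesz $d$-energy. J.S.~Brauchart, D.P.~Hardin, and E.B.~Saff \cite{BHS} conjectured its second term on the sphere. S.~Steinerberger \cite{St} recently constructed configurations on $\mathbb S^2$ that attain the conjectured value. Energy estimates bound polarization only from below, and with a loss of order $N$, so they do not determine the term sought here.

We replace the error in \eqref{first} by $CN+o(N)$ and identify $C$. No separation or other regularity of optimal configurations is needed. For the upper estimate, we bound the polarization at each point of $A$ by a local average of the configuration, and integrate this bound against an equilibrium density adapted to the configuration. For the lower estimate, we cover most of $A$ by pieces of a periodic configuration and repair the defects with a small reserve of energy-minimizing points.

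Several tools are borrowed. Averaging a potential over $A$ with small balls removed is the method of \cite{ES,BB}. Lemma \ref{Lmin} is the known inequality between polarization and energy \cite{FN,ES}, with an external field added. The use of Gaussians to define periodic potentials is Ewald's method (see \cite{HSSS}). Lattice pieces placed on tangent planes appear in \cite{St}, where the idea is credited to W.~Habicht and B.L.~van der Waerden. The Appendix contains a variant of a square function estimate of J.R.~Dorronsoro \cite{Do}.

\section{Notation and definitions}\label{s2}

Let $1\le d\le m$ be integers. We write $\sigma:=\HH_d|_A$ and $|A|:=\sigma(A)$, and identify a configuration with its counting measure. Balls $B(x,r)$ are open. Positive constants $C,c$ may depend on $A$, $d$, $m$, and on the parameters shown as subscripts.

\begin{definition}
An infinite compact set $A\subset\R^m$ is \emph{$d$-regular} if $cr^d\le\sigma(B(x,r))\le Cr^d$ for $x\in A$ and $0<r\le\diam A$. It is \emph{rectifiable} if countably many Lipschitz images of $\R^d$ cover $\sigma$-almost all of it. A \emph{Lipschitz patch} is an isometric image of a set $\{(u,\varphi(u)):u\in\overline\Omega\}$, where $\Omega\subset\R^d$ is a bounded Lipschitz domain and $\varphi:\R^d\to\R^{m-d}$ is Lipschitz.
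\end{definition}

Finite unions of Lipschitz patches, with arbitrary overlaps, are $d$-regular and rectifiable. Every compact $d$-dimensional $C^1$-manifold in $\R^m$, with or without boundary, is such a union.

Put $g_r(x):=r^{-d}e^{-\pi|x|^2/r^2}$ and $\theta_r:=g_r*\sigma$. On a $d$-plane one would have $\theta_r=1$. Our Dini condition is
\begin{equation}\label{dini}
\int_0^1\int_A|\theta_r(y)-1|\,d\sigma(y)\,\frac{dr}r<\infty .
\end{equation}
Define
$$
u_\epsilon(y):=\int_{|x-y|>\epsilon}\frac{d\sigma(x)}{|x-y|^d}-d\beta_d\ln\frac1\epsilon,
\qquad E(A):=\lim_{\epsilon\to0^+}\int u_\epsilon\,d\sigma ,
$$
whenever the limit exists in $[-\infty,\infty]$. For smooth manifolds, $E(A)$ is the regularized Riesz energy of J.~O'Hara and G.~Solanes \cite{OS}. We will see below that under \eqref{dini} the functions $u_\epsilon$ converge in $L^1(\sigma)$. Their limit is denoted by $u_A$.

A locally finite multiset $X\subset\R^d$ is \emph{periodic} if it is invariant under a lattice of full rank. Its \emph{density} is the number of its points per unit volume. Let
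\begin{equation}\label{kappa}
\kappa_d:=\sup_X\ \inf_{y\in\R^d}\ \lim_{t\to\infty}\Bigg(\sum_{x\in X,\ |x-y|\le t}\frac1{|x-y|^d}-d\beta_d\ln t\Bigg),
\end{equation}
where $X$ runs over the periodic multisets of density $1$.

The rest of this section is needed only in the proofs. There $A$ is always $d$-regular and rectifiable, and
$$
|A|=1,\qquad \delta:=N^{-1/d}.
$$
This normalization is harmless, since $M^d_N(tA)=t^{-d}M_N^d(A)$ and a dilation by $t$ adds $d\beta_d\ln t$ to $u_A$.

\smallskip\noindent\emph{Kernels.} Put
$$
K_{a,b}:=\int_a^bg_r\frac{dr}r,\qquad K_a:=K_{a,\infty},\qquad p_a(x):=a(a+|x|)^{-d-1}.
$$
Then $K_0(x)=|x|^{-d}/(d\beta_d)$ and $K_{a\delta,b\delta}(\delta x)=NK_{a,b}(x)$. For $a>0$,
\begin{equation}\label{ker}
K_a(x)\le \frac{C}{(a+|x|)^{d}},\qquad |\nabla K_a|\le \frac{Cp_a}{a},\qquad K_{0,a}(x)\le Cg_{2a}(x)\ \text{ if }|x|\ge a .
\end{equation}
We also have $g_a*\sigma+p_a*\sigma\le C$. On $\R^d$, $\int g_r=1$ and $g_r*g_s=g_{\sqrt{r^2+s^2}}$. The forms
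$$
\langle\mu,\nu\rangle_r:=\int g_r*\mu\,d\nu,\qquad I_a(\mu,\nu):=\int K_a*\mu\,d\nu=\int_a^\infty\langle\mu,\nu\rangle_r\frac{dr}r
$$
are positive semidefinite on signed measures. We write $\|\mu\|_r^2:=\langle\mu,\mu\rangle_r$ and $I_a(\mu):=I_a(\mu,\mu)$. By Schur's test, $\|f\sigma\|_r\le C\|f\|_{L^2(\sigma)}$. Finally, let
$$
P(\omega_N):=\min_A K_0*\frac{\omega_N}N,\qquad P_N:=\frac{M^d_N(A)}{d\beta_dN},\qquad v_a:=K_a*\sigma-\ln\frac1a .
$$

\noindent\emph{Flat points.} For $\sigma$-almost every $z$, the measures $\HH_d|_{(A-z)/r}$ converge, as $r\to0$, to $\HH_d$ restricted to a $d$-plane, when tested against continuous functions of compact support \cite[Theorem 11.6]{Si}. In particular, $\theta_r\to1$ boundedly $\sigma$-a.e., and so for fixed $T>1$
\begin{equation}\label{shift}
I_{T\delta}(\sigma)=I_\delta(\sigma)-\ln T+o(1).
\end{equation}
Call $z\in A$ \emph{$(D,\zeta)$-flat} if there is a $d$-plane $\Pi\ni z$ with two properties. First, each of the sets $A\cap B(z,D\delta)$ and $\Pi\cap B(z,D\delta)$ lies within $\zeta\delta$ of $\Pi$ and of $A$, respectively. Second, $|\int\psi\,d\sigma-\int_\Pi\psi\,d\HH_d|\le\zeta\delta^{d+1}$ for all $1$-Lipschitz $\psi$ that vanish outside $B(z,D\delta)$. By the convergence just quoted and $d$-regularity, for fixed $D$ and $\zeta$ the points that are not $(D,\zeta)$-flat have measure $o(1)$ as $N\to\infty$.

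\smallskip\noindent\emph{Periodic potentials.} Let $X$ have density $\rho$ and a period cell of diameter $\ell$. Comparing $X$ with $\rho\,dx$ on each cell gives
\begin{equation}\label{per}
|g_r*X-\rho|\le C\rho\ell/r,\qquad r\ge\ell .
\end{equation}
Hence $V_X:=\lim_{t\to\infty}(K_{0,t}*X-\rho\ln t)$ exists. Let $\varkappa>-\infty$ be the supremum of $\inf V_X$ over all periodic $X$ of density $1$. By scaling, for every density $\rho>0$,
\begin{equation}\label{perscale}
\inf V_X\le\rho\left(\varkappa+d^{-1}\ln\rho\right).
\end{equation}

To compare Gaussian and sharp cutoffs, let $k:=K_0\mathbf 1_{\{|x|>1\}}-K_1$ and $b:=\int_{\R^d}k$. The function $k$ is bounded, decays rapidly, and is continuous off the unit sphere. Riemann sums for $k$ show that the limit in \eqref{kappa} equals $d\beta_d(V_X(y)-b)$. Similarly, $u_\epsilon(y)/(d\beta_d)-v_\epsilon(y)=\epsilon^{-d}\int k((x-y)/\epsilon)\,d\sigma(x)$. Thus
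\begin{equation}\label{dict}
\kappa_d=d\beta_d(\varkappa-b),\qquad u_\epsilon-d\beta_d(v_\epsilon+b)\to0\quad\text{boundedly $\sigma$-a.e.}
\end{equation}
Since $v_a=v_1+\int_a^1(\theta_r-1)\,dr/r$, condition \eqref{dini} implies that $v_a$ has a limit $v$ in $L^1(\sigma)$, and then $u_A=d\beta_d(v+b)$.

\section{Main results}\label{s3}

\begin{thm}\label{T1}
The constant $\kappa_d$ is finite. If $A\subset\R^m$ is a $d$-regular rectifiable set satisfying \eqref{dini}, then
\begin{equation}\label{main}
M^d_N(A)=\frac{\beta_d}{|A|}\,N\ln\frac N{|A|}+\left(\frac{\kappa_d}{|A|}+\frac{E(A)}{|A|^2}\right)N+o(N),\qquad N\to\infty .
\end{equation}
Furthermore, let $\omega_N=\{x_{i,N}\}_{i=1}^N\subset A$ satisfy $M^d(\omega_N;A)=M^d_N(A)-o(N)$. Then for every Lipschitz function $\psi$ on $A$,
\begin{equation}\label{distr}
\lim_{N\to\infty}\ln N\left(\frac1N\sum_{i=1}^N\psi(x_{i,N})-\frac1{|A|}\int\psi\,d\sigma\right)
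=\frac1{\beta_d|A|}\int\psi\left(\frac{E(A)}{|A|}-u_A\right)d\sigma .
\end{equation}
\end{thm}

For two large classes of sets no Dini condition has to be assumed.

\begin{thm}\label{T2}
Let $A$ be either
\begin{itemize}
\item[\rm(a)] a finite union of Lipschitz patches (for example, any compact $C^1$-manifold), or
\item[\rm(b)] a $d$-regular subset of $\R^d$.
\end{itemize}
Then $E(A)$ exists, in $(-\infty,\infty]$ in case {\rm(a)} and in $[-\infty,\infty)$ in case {\rm(b)}, and
\begin{equation}\label{main2}
\lim_{N\to\infty}\left(\frac{M^d_N(A)}N-\frac{\beta_d}{|A|}\ln\frac N{|A|}\right)=\frac{\kappa_d}{|A|}+\frac{E(A)}{|A|^2}.
\end{equation}
This limit is finite if and only if \eqref{dini} holds.
\end{thm}

\begin{remark}\label{R1}
Condition \eqref{dini} holds for compact $C^{1,\alpha}$-manifolds, with or without boundary, for Lipschitz domains, and for finite unions of $d$-simplices. Indeed, for these sets $|\theta_r(y)-1|\le Cr^\alpha+C\min\{1,r/\dist(y,Z)\}$, where $Z$ is the boundary or the $(d-1)$-skeleton of a triangulation. In case (b), condition \eqref{dini} says that $|x-y|^{-d}$ is integrable over $\{x\in A,\ y\notin A,\ |x-y|<1\}$. This is finiteness of the $0$-fractional perimeter studied in \cite{DNP}.
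\end{remark}

\begin{remark}
By \cite{HKS},
$$
M^1_N(\mathbb S^1)=\sum_{j=1}^N\Big(2\sin\frac{(2j-1)\pi}{2N}\Big)^{-1}=\frac N\pi\Big(\ln N+\gamma+\ln\frac8\pi\Big)+o(N),
$$
where $\gamma$ is Euler's constant. Since $E(\mathbb S^1)=8\pi\ln2$, formula \eqref{main} gives $\kappa_1=2\gamma+4\ln2$. Thus for $d=1$ all constants are explicit. For example,
$$
M^1_N([0,1])=2N\ln N+(2\gamma+4\ln2-2)N+o(N),
$$
and optimal points have density $1-\frac{2+\ln(y(1-y))}{2\ln N}$ in the sense of \eqref{distr}. On the two-dimensional sphere,
$$
M^2_N(\mathbb S^2)=\frac14N\ln N+\frac{\kappa_2-\pi\ln\pi}{4\pi}N+o(N).
$$
We do not evaluate $\kappa_d$ for $d\ge2$. By analogy with a conjecture in \cite{BHRS}, one expects the hexagonal lattice to be extremal in \eqref{kappa} for $d=2$.
\end{remark}

\begin{remark}
Both infinite values occur in \eqref{main2}, already for sets covered by \cite{BB}. So \eqref{main} cannot hold with a finite coefficient on that whole class.

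First, construct a Cantor set from $[0,1]$ by removing at step $j$ the middle part of relative length $(j+1)^{-2}$ from each interval. This set is $1$-regular, and it misses the proportion $1/(j+2)$ of each interval of step $j$. Hence $1-\theta_r\ge c/j$ on it for $r\asymp2^{-j}$, and $E=-\infty$.

Second, let $z(t)$, $0\le t\le1$, be the unit-speed plane $C^1$-arc with tangent angle $\alpha(t)=\frac12\sum_{j\ge1} j^{-2}\cos(2\pi2^{j^3}t)$. From $|z(s)-z(t)|^2=\iint_{[s,t]^2}\cos(\alpha(x)-\alpha(y))\,dx\,dy$ we get
$$
\frac1{|z(s)-z(t)|}-\frac1{|s-t|}\ge\frac c{|s-t|^3}\iint_{[s,t]^2}|\alpha(x)-\alpha(y)|^2dx\,dy .
$$
Hence $E\ge c\iint_{[1/4,3/4]^2}|\alpha(x)-\alpha(y)|^2|x-y|^{-1}dx\,dy-C$. By Parseval's identity this diverges together with $\sum j^{-4}\ln2^{j^3}$.

Sets that are not $d$-regular are not treated in this paper.
\end{remark}

The upper estimate is proved in Section \ref{s4} and the lower estimates in Section \ref{s6}. The only fact about Lipschitz patches that we need is Proposition \ref{Ppatch}.

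\section{Upper estimate}\label{s4}

The result of this section does not require \eqref{dini}.

\begin{thm}\label{Tup}
The quantity $\limsup_{N\to\infty}(P_N-I_\delta(\sigma))$ is less than $+\infty$ and does not exceed $\varkappa$.
\end{thm}

Two lemmas are needed. The first is a maximum principle for the kernel $K_a$ perturbed by a large multiplication operator.

\begin{lemma}\label{Leq}
There is $\lambda_0=\lambda_0(A)\geq1$ with the following property. Let $a>0$, let $\lambda$ be a bounded Borel function on $A$ with $\lambda\ge\lambda_*\ge\lambda_0$, and let $0\le h\in L^2(\sigma)$. Then there are a probability density $f\in L^2(\sigma)$ and a number $W$ such that the function $G:=W-K_a*(f\sigma)$ is positive on $A$, $\lambda f=(G-h)_+$, and
\begin{equation}\label{harnack}
G(y)\le G(x)\Big(1+\frac C{\lambda_*}\min\{t,\sqrt t\}\Big),\qquad x,y\in A,\quad t=\frac{|x-y|}a .
\end{equation}
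\end{lemma}

\begin{proof}
Let $f$ minimize the convex coercive functional $\int(\lambda f^2+2hf)\,d\sigma+I_a(f\sigma)$ over probability densities in $L^2(\sigma)$. The variational inequality gives $W$ such that $\lambda f=(G-h)_+$ a.e. In particular, $0\le f\le G_+/\lambda_*$, and the continuous function $G$ is positive somewhere.

Fix $x\in A$. Put $w(z):=(1+|z-x|/a)^{1/2}$ and $H:=\max_AG/w>0$. For $y\in A$,
$$
G(y)-G(x)\le\frac H{\lambda_*}\int\big(K_a(x-z)-K_a(y-z)\big)_+w(z)\,d\sigma(z)\le\frac{C_0H}{\lambda_*}\min\{t,\sqrt t\}.
$$
For $t\le1$ the last inequality follows from the gradient bound in \eqref{ker}. For $t>1$, use the gradient bound where $|z-x|>2ta$, and drop the term $K_a(y-z)$ elsewhere. In each case sum over dyadic annuli about $x$.

Let $\lambda_0:=2C_0+1$ and take for $y$ a maximum point of $G/w$. Then $Hw(y)\le G(x)+\frac12Hw(y)$, so $G(x)\ge H/2>0$. Substituting $H\le2G(x)$ in the display gives \eqref{harnack}.
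\end{proof}

The second lemma transfers \eqref{perscale} to finite configurations. In the rest of this section $T$ is large and $\tau:=\ln T$.

\begin{lemma}\label{Lloc}
Assume $\varkappa<\infty$. For every large $T$ there are a number $\epsilon_T\ge0$, tending to $0$ as $T\to\infty$, and a radial Lipschitz function $\chi\ge0$ on $\R^d$, vanishing outside $B(0,2T\tau)$, with
\begin{equation}\label{chi}
\chi\le C(\tau/T)^d,\qquad\int\chi\le1,\qquad\int|x|\chi(x)\,dx\le CT/\tau,
\end{equation}
such that the following holds. If $X\subset B(0,T\tau)$ has at most $T^d\tau^{d+6}$ points and $K_{0,T}*X\ge t$ on $B(0,\sqrt d\,T/\tau)$, then
\begin{equation}\label{loc}
t\le\rho\big(\tau+\varkappa+d^{-1}\ln\rho+\epsilon_T\big)+\epsilon_T,\qquad\text{where }\ \rho:=\sum_{x\in X}\chi(x)+\tau^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
All asymptotic symbols refer to $T\to\infty$ and are uniform in $X$. By \eqref{chi}, the right-hand side of \eqref{loc} will be positive and less than $\tau^{2d+9}$. So we may assume $0<t\le\tau^{2d+10}$. Put
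$$
S:=T/\tau,\qquad R:=T/\tau^4,\qquad\Lambda:=\tau-9\ln\tau .
$$
Let $Q$ be a cube of side $S$ centered at $0$, and let $Q^+$ be the concentric parallel cube of side $S+2R\tau=S(1+2\tau^{-2})$.

\emph{Step 1: replacing the smooth part of the potential by extra points.} Let $\Phi:=K_{R,T}*X$. Then $\Phi\le\tau^{5d+6}$. Divide $Q^+$ into equal cubes $Q'$ of side between $\tau^3$ and $2\tau^3$. Let $Y$ consist of $\lceil\Lambda^{-1}\int_{Q'}\Phi\rceil$ points at the center of each $Q'$.

If $|z|\le\sqrt d\,\tau^3$ and $s\ge\tau^4$, the inequality $|x+z|^2\le(1+1/\tau)|x|^2+(1+\tau)|z|^2$ gives $g_s(x+z)\ge(1-C/\tau)g_{s'}(x)$ with $s'=s/\sqrt{1+1/\tau}$. Hence $K_{0,R}(x+z)\ge(1-C/\tau)K_{\tau^4,R/2}(x)$. The Gaussian tails beyond distance $R\tau$ are $O(e^{-c\tau^2})$, so on $Q$
$$
K_{0,R}*Y\ge\frac{1-C/\tau}\Lambda\,K_{\tau^4,R/2}*\Phi-o(1).
$$
For $r\ge R$ we have $g_s*g_r\ge(1-ds^2/R^2)g_r$. Therefore $K_{\tau^4,R/2}*\Phi\ge(\tau-8\ln\tau-C)\Phi$, and $K_{0,R}*Y\ge\Phi-o(1)$ on $Q$. The points of $X\setminus Q^+$ contribute $o(1)$ to $K_{0,R}*X$ on $Q$.

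Let $Z$ be the periodization of $(X\cap Q^+)\cup Y$ by the lattice with period cell $Q$. We have shown that
\begin{equation}\label{Z}
K_{0,R}*Z\ge t'\quad\text{on }\R^d,\qquad t'=t-o(1).
\end{equation}
We may assume $0<t'\le t$.

\emph{Step 2: the density $\rho_Z$ of $Z$.} Take a Lipschitz function between the indicators of $Q^+$ and $(1+\tau^{-2})Q^+$, multiply it by $S^{-d}$, and average it over all rotations. Call the result $\chi_0$. Put $\chi_1:=\chi_0+\Lambda^{-1}K_{R,T}*\chi_0$, so that
$$
q:=\int\chi_1=(1+O(\tau^{-2}))\Big(1+\frac{4\ln\tau}\Lambda\Big)\ge1 .
$$
Let $\chi$ be $\chi_1/q$ times a radial Lipschitz cutoff that equals $1$ on $B(0,T\tau)$ and $0$ outside $B(0,2T\tau)$. Then \eqref{chi} holds. We have $\rho_Z\le S^{-d}\big(\#(X\cap Q^+)+\Lambda^{-1}\int_{Q^+}\Phi\big)+\tau^{-2}$. Averaging over the orientations of $Q$ shows that $\rho_Z\le q\rho$ for some orientation, which we fix.

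\emph{Step 3: the long-range potential of $Z$.} Let $\alpha:=\tau^{-2d-10}$. Since $t'\le\alpha^{-d}$, \eqref{ker} gives $\min\{K_{0,R},t'\}\le K_{\alpha,R}+Cg_{2\alpha}$. Inequality \eqref{Z} survives truncation of the kernel at height $t'$. Hence $(K_{\alpha,R}+Cg_{2\alpha})*Z\ge t'$ everywhere.

Convolve this with $K_{R,T}$, whose integral is $4\ln\tau$. For $s\le R$, the substitution $r\mapsto\sqrt{r^2+s^2}$ gives $g_s*K_{R,T}\le(1+s^2/R^2)K_{R,T'}$, where $T':=\sqrt{T^2+R^2}$. Thus
$$
4t'\ln\tau\le(\ln R+\eta)\,K_{R,T'}*Z,\qquad \eta:=\ln(1/\alpha)+C=O(\ln\tau).
$$
Use this, \eqref{Z}, and, for the scales $r\ge T'$, estimate \eqref{per}. Since $\ln R+4\ln\tau=\tau$, we get
$$
V_Z\ge t'\,\frac{\tau+\eta}{\ln R+\eta}-\rho_Z(\tau+C/\tau).
$$
Now \eqref{perscale} and $\rho_Z\le q\rho$ yield
$$
t'\le q\,\frac{\ln R+\eta}{\tau+\eta}\,\rho\big(\tau+\varkappa+d^{-1}\ln(q\rho)+C/\tau\big).
$$
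Here $q(\ln R+\eta)/(\tau+\eta)=1+O(\tau^{-2}\ln^2\tau)$ and $|\ln\rho|=O(\ln\tau)$. This proves \eqref{loc}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tup}.} Assume first that $\varkappa<\infty$. Fix a large $T$ and let $N\to\infty$. We write $o_T(1)$ for a quantity such that $\lim_{T\to\infty}\limsup_{N\to\infty}|o_T(1)|=0$. For an arbitrary configuration $\omega_N\subset A$ put
$$
a:=T\delta,\qquad\mu:=\omega_N/N,\qquad P:=P(\omega_N),\qquad\widetilde\rho:=p_a*\mu .
$$

\emph{Step 1: a rough bound.} For every $z\in A$,
\begin{equation}\label{rough}
P\le K_a*\mu(z)+C\widetilde\rho(z)\ln(T+\widetilde\rho(z)).
\end{equation}
Indeed, $B(z,2a)$ contains $n\le CT^d\widetilde\rho(z)$ points of $\omega_N$. Remove from $A\cap B(z,a)$ the balls of radius $ca(n+1)^{-1/d}$ about these points. The remaining set has measure at least $ca^d$. The mean over it of the contribution of these points to $K_0*\mu$ is at most $CnT^{-d}\ln(n+2)$. Choose a point $y$ of the remaining set where this contribution does not exceed its mean. By \eqref{ker}, the other points contribute at most $C\widetilde\rho(z)$ to $K_{0,a}*\mu(y)$, and $K_a*\mu(y)\le K_a*\mu(z)+C\widetilde\rho(z)$. This gives \eqref{rough}.

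\emph{Step 2: a sharp bound at most points.} Let $\GG$ be the set of $(5T\tau,\zeta)$-flat points $z$ with $\widetilde\rho(z)\le\tau^4$. The number $\zeta>0$ will be small depending on $T$ only. Since $\int\widetilde\rho\,d\sigma\le C$, we have $\sigma(A\setminus\GG)\le C\tau^{-4}$ for large $N$. Regard the radial function $\chi$ as a function on $\R^m$, and put
$$
\chi_\delta(x):=N\chi(x/\delta),\qquad\rho:=\chi_\delta*\mu+2\tau^{-2}.
$$
By \eqref{chi}, $|\ln\rho|\le C\ln\tau$ on $\GG$. We claim that for $z\in\GG$,
\begin{equation}\label{sharp}
P\le K_a*\mu(z)+\rho(z)\big(\tau+\varkappa+d^{-1}\ln\rho(z)+\epsilon_T\big)+C\widetilde\rho(z)/\tau+\epsilon_T+1/\tau .
\end{equation}

The ball $B(z,a\tau)$ contains at most $T^d\tau^{d+6}$ points of $\omega_N$. By \eqref{ker}, at each $y\in A\cap B(z,2\sqrt d\,a/\tau)$ these points contribute to $K_{0,a}*\mu(y)$ at least
$$
t:=P-K_a*\mu(z)-C\widetilde\rho(z)/\tau .
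$$
Project them onto the plane $\Pi$ at $z$ and dilate by $1/\delta$ about $z$. We obtain a configuration $X\subset\R^d$. Every point of $\Pi$ near $z$ is within $\zeta\delta$ of $A$, and the function $\min\{K_{0,T},\tau^{2d+10}\}$ is uniformly continuous. Hence, for small $\zeta$,
$$
K_{0,T}*X\ge\min\{t,\tau^{2d+10}\}-1/\tau\quad\text{on }B(0,\sqrt d\,T/\tau),
$$
and also $\sum_{x\in X}\chi(x)+\tau^{-2}\le\rho(z)$. The right-hand side of \eqref{loc} is less than $\tau^{2d+9}$, and it is increasing for $\rho\geq\tau^{-2}$. So Lemma \ref{Lloc} gives \eqref{sharp}.

For small $\zeta$, flatness and \eqref{chi} also give, for all $x\in A$,
\begin{equation}\label{chiA}
\int_\GG\chi_\delta(z-x)\,d\sigma(z)\le1+\tau^{-2},\qquad\int_\GG\chi_\delta(z-x)\frac{|z-x|}a\,d\sigma(z)\le\frac C\tau .
\end{equation}
Indeed, both integrals vanish unless $x$ is within $2a\tau$ of a point of $\GG$. In that case $\sigma$ can be compared with $\HH_d|_\Pi$ for the plane at that point.

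\emph{Step 3: integration against an equilibrium density.} Define
$$
\lambda:=\begin{cases}\tau+\varkappa+d^{-1}\ln\rho+\epsilon_T+\tau^{-1/2}&\text{on }\GG,\\ \tau^2\ln(T+\widetilde\rho)&\text{on }A\setminus\GG,\end{cases}
$$
$$
\Gamma(z,x):=\big(1-\tfrac12\tau^{-3/2}\big)\mathbf 1_\GG(z)\chi_\delta(z-x)+C\tau^{-2}p_a(z-x).
$$
Then $\lambda\ge\tau/2$ on $A$ and $\lambda\le2\tau$ on $\GG$. With $e_T:=\epsilon_T+5/\tau$, the bounds \eqref{rough} and \eqref{sharp} combine into
\begin{equation}\label{point}
P-e_T\le K_a*\mu(z)+\lambda(z)\int\Gamma(z,x)\,d\mu(x),\qquad z\in A .
\end{equation}
Take $f,G,W$ from Lemma \ref{Leq} with $h=0$. Then $\lambda f=G=W-K_a*(f\sigma)$. By \eqref{harnack} and \eqref{chiA}, for $x\in A$ and large $T$,
\begin{equation}\label{GammaG}
\int\Gamma(z,x)G(z)\,d\sigma(z)\le\big(1-\tfrac12\tau^{-3/2}+C\tau^{-2}\big)G(x)\le G(x).
\end{equation}
Integrating \eqref{point} against $f\sigma$, we obtain
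\begin{equation}\label{PW}
P-e_T\le\int\big(K_a*(f\sigma)+G\big)\,d\mu=W .
\end{equation}

\emph{Step 4: the bound for $W$.} Let $\FF(w):=\int\lambda w^2d\sigma+I_a(w\sigma)\ge0$. The equation for $f$ gives $\FF(f)=W$ and
$$
W+\FF(1-f)=\FF(1)=I_a(\sigma)+\int\lambda\,d\sigma .
$$
By Jensen's inequality, with $s:=\sigma(A\setminus\GG)\le C\tau^{-4}$,
\begin{equation}\label{bad}
\int_{A\setminus\GG}\lambda\,d\sigma\le\tau^2s\ln(T+C/s)\le C/\tau .
\end{equation}
By \eqref{chiA}, $\int_\GG(\rho-1)\,d\sigma\le C\tau^{-2}$. Together with \eqref{shift}, this yields
\begin{equation}\label{Wup}
W+\FF(1-f)+\frac1d\int_\GG(\rho-1-\ln\rho)\,d\sigma\le I_\delta(\sigma)+\varkappa+o_T(1).
\end{equation}
The second and third terms on the left are nonnegative. So \eqref{PW} and \eqref{Wup} give $\limsup(P_N-I_\delta(\sigma))\le\varkappa$.

Without the assumption $\varkappa<\infty$, skip Step 2 and take $\GG=\emptyset$, $e_T=0$. Step 3 remains valid and gives $P\le W\le I_a(\sigma)+\int\lambda\,d\sigma\le I_\delta(\sigma)+C_T$. \hfill$\square$

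\section{Auxiliary statements}\label{s5}

Let $\nu$ be a probability measure on $A$, let $\xi:=\nu-\sigma$, and let $w$ be a Borel function with $0\le w\le C$. The Cauchy--Schwarz inequality for $\langle w\sigma,\xi\rangle_r$ gives
\begin{equation}\label{CS}
\int g_r*(w\sigma)\,d\nu\le C\int w\,d\sigma+C\Big(\int w\,d\sigma\Big)^{1/2}\|\xi\|_r .
\end{equation}

\begin{lemma}\label{Lweak}
Let $a\to0$ along a sequence, let $\nu_a$ be probability measures on $A$, and put $\xi_a:=\nu_a-\sigma$.
\begin{itemize}
\item[\rm(i)] If $I_a(\xi_a)$ is bounded, then $\nu_a\to\sigma$ in the weak$^*$ topology.
\item[\rm(ii)] If \eqref{dini} holds, then $\int\psi v_a\,d\xi_a=o\big(1+I_a(\xi_a)^{1/2}\big)$ for every $\psi\in C(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\nu$ be a weak$^*$ limit point and $\xi:=\nu-\sigma$. By Fatou's lemma, $\int_0^1\|\xi\|_r^2\,dr/r<\infty$. So $\|\xi\|_{r_j}\to0$ for some $r_j\to0$.

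Let $Z\subset A$ be compact with $\sigma(Z)=0$, and let $w_j$ be the indicator of its $r_j$-neighborhood. Then $g_{r_j}*(w_j\sigma)\ge c$ on $Z$, and \eqref{CS} gives $\nu(Z)=0$. Thus $\nu$ is absolutely continuous with respect to $\sigma$. For $\psi\in C(A)$ we have $g_r*(\psi\sigma)\to\psi$ boundedly $\sigma$-a.e. Hence $\int\psi\,d\xi=\lim\langle\psi\sigma,\xi\rangle_{r_j}=0$.

(ii) The function $w_r:=|\theta_r-1|$ is bounded and Lipschitz with constant $C/r$. Let $0<t\le1$ and $a\le r\le r_0\le\diam A$, and put $s:=\sqrt{ar}$. Averaging over $A\cap B(x,ts)$ gives
$$
w_r(x)\le Ct\sqrt{a/r}+Ct^{-d}\,g_s*(w_r\sigma)(x),\qquad x\in A .
$$
Let $\eta:=\int_0^{r_0}\int w_r\,d\sigma\,dr/r$. Apply \eqref{CS} at the scale $s$, integrate in $r$, and use $dr/r=2\,ds/s$. We get
$$
\int|v_a-v_{r_0}|\,d(\nu_a+\sigma)\le Ct+Ct^{-d}\big(\eta+\eta^{1/2}I_a(\xi_a)^{1/2}\big).
$$
For fixed $r_0$, the integral $\int\psi v_{r_0}\,d\xi_a$ is bounded. By (i), it tends to $0$ along any subsequence on which $I_a(\xi_a)$ is bounded. Hence it is $o(1+I_a(\xi_a)^{1/2})$. Now let $a\to0$, then $r_0\to0$ (so that $\eta\to0$), and then $t\to0$.
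\end{proof}

\begin{lemma}\label{Lmin}
Let $\Phi:A\to[0,\infty]$ be lower semicontinuous and not identically $\infty$. Let $a>0$ and $n\ge1$. Then there is an $n$-point configuration $Y\subset A$ such that, with $\nu:=Y/n$,
$$
\min_A\Big(\Phi+\frac1NK_a*Y\Big)\ge\int\Phi\,d\nu+\frac nNI_a(\nu)-\frac1{Na^d}.
$$
\end{lemma}

\begin{proof}
Let $Y=\{y_i\}$ minimize $\sum_i\Phi(y_i)+N^{-1}\sum_{i<j}K_a(y_i-y_j)$. For every $y\in A$ and every $i$,
$$
\Phi(y)+\frac1N\sum_{j\ne i}K_a(y-y_j)\ge\Phi(y_i)+\frac1N\sum_{j\ne i}K_a(y_i-y_j).
$$
Average over $i$ and use $K_a(0)\le a^{-d}$.
\end{proof}

\begin{proposition}\label{Ppatch}
If $A$ is a finite union of Lipschitz patches, then the function
\begin{equation}\label{hdef}
h:=2\int_0^1(1-\theta_r)_+\frac{dr}r
\end{equation}
belongs to $L^2(\sigma)$.
\end{proposition}

We postpone the proof to the Appendix.

\section{Lower estimate}\label{s6}

\begin{thm}\label{Tlow}
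If \eqref{dini} holds, then $\liminf_{N\to\infty}(P_N-I_\delta(\sigma))\ge\varkappa$.
\end{thm}

\begin{proof}
Fix a periodic $X_0$ of density $1$ and a number $\varkappa'<\inf V_{X_0}$. In this proof constants may depend on $X_0$ and $\varkappa'$. Let $R$ be large, and put $\epsilon:=R^{-1/2}$ and $a:=R\delta$. Let $X$ be the dilate of $X_0$ with density $1-3\epsilon$. Tile $\R^d$ by half-open period cells of $X$, of diameter $\ell\le C$.

Since $\epsilon\ln R\to0$, scaling and \eqref{per} give $K_{0,R}*X>\ln R+\varkappa'>0$ everywhere if $R$ is large. By lower semicontinuity, monotone convergence, and compactness of the torus, there are $D$ and $\zeta_0>0$ such that
\begin{equation}\label{pattern}
\sum_{x\in X,\ |x-y|<D}K_{0,R}(|x-y|+2\zeta_0)\ge\ln R+\varkappa',\qquad y\in\R^d .
\end{equation}
Here the radial kernel is written as a function of distance. We choose the $N$ points in three groups.

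\emph{Step 1: the periodic group.} Put $D':=D+\ell+R+3$ and let $S$ be large. Partition $\R^m$ by a grid of cubes of side $S\delta$. Averaging over translations, we can choose the grid so that the points within $D'\delta$ of its hyperplanes have $\sigma$-measure at most $CD'/S$. Call a cube \emph{good} if it contains a $(2\sqrt m\,S,\zeta)$-flat point. Here $\zeta<\min\{\zeta_0,1\}$ is small depending on $R$ and $S$.

For each good cube $Q$, place a copy of $\delta X$, with its tiling, on the plane $\Pi$ of one such point. For a cell $J$, let $J^+$ be the set of points at distance less than $\delta$ from $\Pi$ whose projection lies in $J$. Keep the cells with $J^+\subset Q$. Move each point of $\delta X$ in these cells to a nearest point of $A$, which is at distance at most $\zeta\delta$. Let $\mu_1$ be $1/N$ times the counting measure of all the points so obtained.

For small $\zeta$ we have $\sigma(J^+)\ge(1-\epsilon)\HH_d(J)$. The points from $J$ carry the mass $(1-3\epsilon)\HH_d(J)$, which therefore equals $c_J\sigma(J^+)$ with $c_J\le1-2\epsilon$. Put $\sigma_1:=\sum_Jc_J\sigma|_{J^+}\le(1-2\epsilon)\sigma$. The measure $\mu_1$ is obtained from $\sigma_1$ by moving mass a distance at most $(\ell+2)\delta$. So by \eqref{ker},
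\begin{equation}\label{far}
|K_a*(\mu_1-\sigma_1)|\le C/R .
\end{equation}

Let $B\subset A$ consist of the points that lie in a cube that is not good, or within $(D+\ell+3)\delta$ of the grid hyperplanes. By \eqref{pattern},
\begin{equation}\label{near}
K_{0,a}*\mu_1\ge\ln R+\varkappa'\quad\text{on }A\setminus B .
\end{equation}
Let $B^+$ be the $a$-neighborhood of $B$ in $A$. Each of its points is either not flat or within $D'\delta$ of the grid hyperplanes. Hence $\sigma(B^+)\le CD'/S+o(1)$.

\emph{Step 2: the random group.} Let $n:=\lfloor\epsilon N\rfloor$ and $\epsilon':=n/N$. The positive measure $\sigma_2:=(1-\epsilon')\sigma-\sigma_1$ has mass $n_2/N$ with $n_2$ an integer. Draw $n_2$ independent points with law proportional to $\sigma_2$. Let $\mu_2$ be $1/N$ times their counting measure, and put $\Delta:=\mu_2-\sigma_2$. The expectation of $I_a(\Delta,\sigma)$ is $0$, and that of $I_a(\Delta)$ is at most $K_a(0)/N\le R^{-d}$. So we can fix a realization with
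\begin{equation}\label{random}
I_a(\Delta,\sigma)-I_a(\Delta)/\epsilon'\ge-R^{-d}/\epsilon'\ge-2R^{-1/2}.
\end{equation}

\emph{Step 3: the reserve.} Choose the remaining $n$ points by Lemma \ref{Lmin} with $\Phi:=K_{0,a}*\mu_1+K_a*(\mu_1+\mu_2)$. Let $\nu$ be as in that lemma and $\xi:=\nu-\sigma$. By \eqref{far} and \eqref{near},
$$
P_N\ge(\ln R+\varkappa')(1-\nu(B))+(1-\epsilon')I_a(\sigma,\nu)+\epsilon'I_a(\nu)+I_a(\Delta,\nu)-C/R .
$$
We have the identity
$$
(1-\epsilon')I_a(\sigma,\nu)+\epsilon'I_a(\nu)=I_a(\sigma)+(1+\epsilon')I_a(\sigma,\xi)+\epsilon'I_a(\xi).
$$
Its last term absorbs three errors. First, $I_a(\sigma,\xi)=\int v_a\,d\xi$, so Lemma \ref{Lweak}(ii) gives
$$
(1+\epsilon')I_a(\sigma,\xi)\ge-\tfrac14\epsilon'I_a(\xi)-o(1).
$$
Second, by \eqref{random} and the Cauchy--Schwarz inequality,
$$
I_a(\Delta,\nu)=I_a(\Delta,\sigma)+I_a(\Delta,\xi)\ge-\tfrac14\epsilon'I_a(\xi)-2R^{-1/2}.
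$$
Third, $g_r*(\mathbf 1_{B^+}\sigma)\ge c$ on $B$ for $a\le r\le2a$. Averaging \eqref{CS} over these $r$ gives
$$
(\ln R+\varkappa')\nu(B)\le\tfrac14\epsilon'I_a(\xi)+C_R\,\sigma(B^+).
$$
Using \eqref{shift}, we conclude that
$$
\liminf_{N\to\infty}(P_N-I_\delta(\sigma))\ge\varkappa'-CR^{-1/2}-C_RD'/S .
$$
Let $S\to\infty$, then $R\to\infty$, and take the supremum over $\varkappa'$ and $X_0$.
\end{proof}

The next estimate will be used when \eqref{dini} fails.

\begin{proposition}\label{Pinf}
Suppose that the function $h$ in \eqref{hdef} belongs to $L^2(\sigma)$. Then there is a constant $C$ such that for all $0<r\le1$,
$$
\liminf_{N\to\infty}\Big(P_N-\ln\frac1\delta\Big)\ge\overline v_r-C,\qquad\text{where }\ \overline v_r:=\int v_r\,d\sigma .
$$
\end{proposition}

\begin{proof}
Lemma \ref{Lmin} with $\Phi=0$, $n=N$, and $a=\delta$ gives a probability measure $\nu$ on $A$ with $P_N\ge I_\delta(\nu)-1$. Now let $a:=T\delta$, where the constant $T>1$ is chosen below. Take $f,G,W$ from Lemma \ref{Leq} with $\lambda\equiv\lambda_0$ and the given $h$. Since $Gf=\lambda_0f^2+hf$,
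$$
I_a(\nu)\ge2I_a(\nu,f\sigma)-I_a(f\sigma)=W+\int hf\,d\sigma+\lambda_0\|f\|_{L^2}^2-2\int G\,d\nu .
$$
For $s\le a$, \eqref{harnack} implies $G\le Cg_s*(G\sigma)$ on $A$. Also $G\le\lambda_0f+h$ a.e. Hence
$$
2\int G\,d\nu\le C\|G\|_{L^2}\|\nu\|_s\le\lambda_0\|f\|^2_{L^2}+\|h\|_{L^2}^2+C_1\|\nu\|_s^2,
$$
where $C_1$ does not depend on $T$. Take $\ln T=C_1$ and average over $\delta\le s\le a$ with respect to $ds/s$. The last term becomes $I_\delta(\nu)-I_a(\nu)$. Therefore
\begin{equation}\label{Inu}
I_\delta(\nu)\ge W+\int hf\,d\sigma-\|h\|^2_{L^2}.
\end{equation}

Fix $r$, and put $L:=\ln(1/a)$ and $\psi:=1-(v_r-\overline v_r)/L$. For large $N$, $\psi$ is a probability density with $\psi\le2$ and Lipschitz constant $C_r/L$. We have $K_a*\sigma\ge L+v_r-h/2$ and $\int|x-y|^{1-d}d\sigma(x)\le C$. Hence on $A$
$$
K_a*(\psi\sigma)\ge\psi\cdot(K_a*\sigma)-C_r/L\ge L+\overline v_r-h-C_r/L .
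$$
Since $G>0$ on $A$, it follows that
$$
W\ge I_a(f\sigma,\psi\sigma)\ge L+\overline v_r-\int hf\,d\sigma-C_r/L .
$$
Substituting this in \eqref{Inu} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s7}

\noindent{\bf Proof of Theorem \ref{T1}.} The unit cube satisfies \eqref{dini}. Theorems \ref{Tup} and \ref{Tlow}, applied to it, show that $\varkappa<\infty$. Hence $\kappa_d$ is finite. For any $A$ satisfying \eqref{dini}, the same theorems give
$$
P_N=I_\delta(\sigma)+\varkappa+o(1)=\ln\frac1\delta+\varkappa+\overline v+o(1),\qquad\overline v:=\int v\,d\sigma .
$$
By \eqref{dict}, this is \eqref{main}.

To prove \eqref{distr}, apply the proof of Theorem \ref{Tup} to the given $\omega_N$, and keep its notation. Now $P=P_N-o(1)$, so \eqref{PW} and \eqref{Wup} force
\begin{equation}\label{tight}
W=P+o_T(1),\qquad\FF(1-f)=o_T(1),\qquad\int_\GG(\rho-1-\ln\rho)\,d\sigma=o_T(1).
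\end{equation}
In particular, for fixed $T$ we have $W\asymp\ln N$, and $I_a(f\sigma-\sigma)$ is bounded. By Lemma \ref{Lweak}, $f\sigma\to\sigma$ in the weak$^*$ topology and $\int\psi v_af\,d\sigma\to\int\psi v\,d\sigma$. We first compute the correction for $f\sigma$, and then compare $\mu$ with $f\sigma$.

\emph{Step 1: a commutator.} For a measure $\nu$ on $A$, put
$$
\mathcal C_a\nu(x):=\int K_a(x-z)(\psi(z)-\psi(x))\,d\nu(z).
$$
The integrand is at most $C_\psi|x-z|^{1-d}$ in absolute value. The function $\mathcal C_0\sigma$ is continuous, and $\int\mathcal C_0\sigma\,d\sigma=0$ by antisymmetry. We claim that $\mathcal C_a\sigma$ and $\mathcal C_a(f\sigma)$ tend to $\mathcal C_0\sigma$ uniformly on $A$.

Away from the diagonal this follows from weak$^*$ convergence. Near the diagonal only $f\sigma$ needs an estimate. We have $f\le W\le C\ln N$. Integrating the inequality $K_a*(f\sigma)\le W$ over $A\cap B(x,2s)$ gives, for $a<s\le\diam A$,
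$$
c\ln(s/a)\int_{B(x,s)}f\,d\sigma\le CWs^d .
$$
So $\int_{B(x,s)}f\,d\sigma\le Cs^d$ for $s\ge\sqrt\delta$. Thus $\int_{B(x,s)}|x-z|^{1-d}f(z)\,d\sigma(z)\le Cs+C\sqrt\delta\ln N$, which proves the claim.

\emph{Step 2: the correction for $f\sigma$.} Put $\lambda^0:=\tau+\varkappa$. For every $\eta>0$ we have $|\ln\rho|\le\eta+C_\eta(\rho-1-\ln\rho)$. So \eqref{tight} and \eqref{bad} give $\int|\lambda-\lambda^0|\,d\sigma=o_T(1)$. Since $|\lambda-\lambda^0|\le C\lambda$, the Cauchy--Schwarz inequality yields
$$
\int|\lambda-\lambda^0|f\,d\sigma\le\int|\lambda-\lambda^0|\,d\sigma+C\Big(\FF(1-f)\int|\lambda-\lambda^0|\,d\sigma\Big)^{1/2}=o_T(1).
$$
Integrate the equation $W=\lambda f+K_a*(f\sigma)$ against $\psi\sigma$. By Step 1,
\begin{align*}
W\int\psi\,d\sigma&=\int\Big(\lambda\psi+\psi\ln\frac1a+\psi v_a+\mathcal C_a\sigma\Big)f\,d\sigma\\
&=\Big(\ln\frac1\delta+\varkappa\Big)\int\psi f\,d\sigma+\int\psi v\,d\sigma+o_T(1).
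\end{align*}
Since $W=\ln(1/\delta)+\varkappa+\overline v+o_T(1)$, this means that
\begin{equation}\label{fcorr}
\Big(\ln\frac1\delta+\varkappa\Big)\int\psi(f-1)\,d\sigma=\int\psi(\overline v-v)\,d\sigma+o_T(1).
\end{equation}

\emph{Step 3: comparison of $\mu$ with $f\sigma$.} Let $\psi\ge0$, and integrate \eqref{point} against $\psi f\sigma$. We have $G\le W$ and $\int\Gamma(z,x)|z-x|\,d\sigma(z)\le C_T\delta\ln N$. So \eqref{GammaG} gives $\int\Gamma(z,x)G(z)\psi(z)\,d\sigma(z)\le G(x)\psi(x)+o(1)$, uniformly in $x$. With Step 1, we obtain
$$
(P-e_T)\int\psi f\,d\sigma\le W\int\psi\,d\mu+\int\mathcal C_0\sigma\,d\mu+o(1).
$$
Dividing by $W$ shows that $\liminf\int\psi\,d\mu\ge\int\psi\,d\sigma$ for all Lipschitz $\psi\ge0$. Hence $\mu\to\sigma$ in the weak$^*$ topology, and $\int\mathcal C_0\sigma\,d\mu\to0$. The same inequality and \eqref{tight} now give $W\int\psi\,d(\mu-f\sigma)\ge o_T(1)$.

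Both $\mu$ and $f\sigma$ have mass $1$. Applying the last bound to $\max|\psi|\pm\psi$, we find that $W\int\psi\,d(\mu-f\sigma)=o_T(1)$ for every Lipschitz $\psi$. Combine this with \eqref{fcorr} and let $T\to\infty$:
$$
\frac{\ln N}d\int\psi\,d(\mu-\sigma)\to\int\psi(\overline v-v)\,d\sigma .
$$
Since $u_A=d\beta_d(v+b)$, this is \eqref{distr}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} In both cases $A$ is $d$-regular and rectifiable. If \eqref{dini} holds, Theorem \ref{T1} applies. Suppose that \eqref{dini} fails, and recall that $\overline v_r=\overline v_1+\int_r^1\int(\theta_s-1)\,d\sigma\,ds/s$.

In case (a), the negative part of $\theta_s-1$ has a finite integral by Proposition \ref{Ppatch}. Hence $\overline v_r\to+\infty$, and $E(A)=+\infty$ by \eqref{dict}. Proposition \ref{Pinf} gives $P_N-\ln(1/\delta)\to+\infty$.

In case (b), $\theta_s\le1$. Hence $\overline v_r\to-\infty$ and $E(A)=-\infty$. Theorem \ref{Tup} gives $P_N-\ln(1/\delta)\le\overline v_\delta+C\to-\infty$. \hfill$\square$

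\section{Appendix}

\noindent{\bf Proof of Proposition \ref{Ppatch}.} Enlarging $A$ increases $\theta_r$, so it suffices to treat one patch. We may assume that $\varphi$ has compact support. Let $\Sigma$ be the whole graph of $\varphi$. For $u\in\Omega$ put $y:=(u,\varphi(u))$ and $\Theta_r(u):=\int_\Sigma g_r(x-y)\,d\HH_d(x)$. Then
$$
\int_0^1\big(\Theta_r(u)-\theta_r(y)\big)\frac{dr}r\le C\int_0^1\int_{|w|\ge\dist(u,\partial\Omega)}g_r(w)\,dw\,\frac{dr}r\le C\ln\Big(2+\frac1{\dist(u,\partial\Omega)}\Big).
$$
The right-hand side is in $L^2(\Omega)$. It remains to show that $H:=\int_0^1(1-\Theta_r)_+\,dr/r$ is in $L^2(\R^d)$.

Put $\varphi_r:=g_r*\varphi$ and $U(w):=\varphi(u+w)-\varphi(u)-D\varphi_r(u)w$. Let $\Pi$ be the plane $\{(u+w,\varphi(u)+D\varphi_r(u)w):w\in\R^d\}$. Let $\mathrm{vol}_\Pi$ be its volume form, pulled back to $\R^m$ by orthogonal projection. The $d$-form $\eta:=g_r(\cdot-y)\,\mathrm{vol}_\Pi$ satisfies
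$$
\int_\Pi\eta=1,\qquad\Big|\int_\Sigma\eta\Big|\le\Theta_r(u),\qquad|d\eta(x)|\le Cr^{-2}\dist(x,\Pi)\,g_r(x-y).
$$
Apply Stokes' formula to the homotopy $(t,w)\mapsto(u+w,\varphi(u)+D\varphi_r(u)w+tU(w))$ from $\Pi$ to $\Sigma$. Its derivative in $w$ is bounded. Its derivative in $t$ and its distance from $\Pi$ are at most $|U(w)|$. Hence
\begin{equation}\label{stokes}
1-\Theta_r(u)\le Cr^{-2}\int_{\R^d}|U(w)|^2g_r(w)\,dw .
\end{equation}

Let $b_s:=s|D^2\varphi_s|$. Since $\partial_s\varphi_s=\frac s{2\pi}\Delta\varphi_s$, we have $|\varphi-\varphi_r|\le C\int_0^rb_s\,ds$. Taylor's formula for $\varphi_r$ then gives
$$
\frac{|U(w)|^2}{r^2}\le\frac Cr\int_0^r\big(b_s^2(u+w)+b_s^2(u)\big)\,ds+C\frac{|w|^4}{r^4}\int_0^1b_r^2(u+tw)\,dt .
$$
So \eqref{stokes} implies
$$
(1-\Theta_r)_+\le\frac Cr\int_0^r(g_r*b_s^2+b_s^2)\,ds+C\int_0^1g_{2tr}*b_r^2\,dt .
$$
Let $0\le\psi\in L^2(\R^d)$. Its Gaussian averages are bounded by its Hardy--Littlewood maximal function $\mathcal M\psi$. Multiplying by $\psi$ and integrating in $u$ and $r$, we get
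$$
\int H\psi\,du\le C\int\mathcal M\psi\int_0^\infty b_s^2\frac{ds}s\,du\le C\|\psi\|_{L^2}\Big\|\Big(\int_0^\infty b_s^2\frac{ds}s\Big)^{1/2}\Big\|_{L^4}^2 .
$$
Here $b_s=|(s\nabla g_s)*D\varphi|$. The Littlewood--Paley square function generated by a Schwartz function of mean zero is bounded on $L^p(\R^d)$ for $1<p<\infty$ \cite[Chapter I, \S6.3]{Stein}. So the last norm is at most $C\|D\varphi\|_{L^4}<\infty$, and $H\in L^2(\R^d)$ by duality. \hfill$\square$

\end{document}
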